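\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\dd}{\,\mathrm{d}}
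\newcommand{\uV}{\underline{V}}
\DeclareMathOperator{\co}{co}

\title{Testing composite hypotheses without a reference measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Neyman--Pearson lemma for two composite hypotheses, neither of
which has to be dominated, compact or convex. One of them may be any
analytic family of laws. The other may be a dominated model, a contamination
or optimal-transport neighborhood of such a model, a moment class, or the
core of a $2$-alternating capacity. A measurable max--min optimal test then
exists, and strong duality holds with countably additive priors. Under
compactness the priors can be chosen least favorable, and the theorem of
Rudloff and Karatzas (\emph{Bernoulli} \textbf{16} (2010) 1224--1239)
follows. The main tool is a Koml\'os-type lemma for submodular functionals.
Some one-sided condition is needed: two compact convex hypotheses may have no
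optimal Borel test, and whether they always have an optimal universally
measurable test is independent of ZFC.
\end{abstract}

\section{Introduction}

When a single law $P$ is tested against a single law $Q$ at a level
$\alpha\in(0,1)$, the Neyman--Pearson lemma supplies a most powerful test
together with a certificate of its optimality. If $p$ and $q$ are the
densities of $P$ and $Q$ with respect to $P+Q$, the test is
\begin{equation}\label{np}
 \widetilde\varphi=1_{\{q>zp\}}+\delta\,1_{\{q=zp\}}
\end{equation}
for suitable $z\ge0$ and $\delta\in[0,1]$. Its power equals
$(Q-zP)^+(\Omega)+\alpha z$, and this number bounds the power of every test
of level $\alpha$.

For composite hypotheses one hopes for the same picture, with mixtures in
place of $P$ and $Q$. When all the laws have densities with respect to one
reference measure, this has been established by convex duality in various
forms; see Krafft and Witting \cite{KW}, Cvitani\'c and Karatzas \cite{CK}
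and Gushchin \cite{Gu}. In particular, Rudloff and Karatzas \cite{RK} obtain
an optimal test, least favorable mixtures and the structure \eqref{np} when
both sets of densities are weakly compact in $L^1$ and the alternative is
convex. Many hypotheses of robust and nonparametric statistics, however, have
no reference measure. Huber and Strassen \cite{HS} do without one when
\emph{both} hypotheses are given by $2$-alternating capacities.

Recently Larsson, Ramdas and Ruf \cite{LRR} identified the minimax testing
risk for arbitrary hypotheses. Their dual variables are finitely additive,
and can be taken countably additive when both hypotheses are convex and
compact for weak convergence. Neither result provides an optimal test, and
these authors suspect that in general there is none.

We show here that a condition on just \emph{one} hypothesis yields an optimal
test whatever the other may be. If the other is analytic, it also yields
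strong duality with ordinary priors on the original families. The condition
holds for many of the usual nondominated models. The reason is submodularity,
which turns out to replace the weak compactness of the set of tests that is
lost along with the reference measure.

Section~\ref{sec2} states the problem and Section~\ref{sec3} its dual. The
main results are stated and proved in Section~\ref{sec4}. Section~\ref{sec5}
examines what happens without our condition, and confirms the suspicion
raised in \cite{LRR}. Section~\ref{sec6} relates the results and the methods
to earlier work.

\section{Testing of composite hypotheses}\label{sec2}

Let $\cM$ be the set of all probability measures on a measurable space
$(\Omega,\cF)$. A \emph{family} is a nonempty subset of $\cM$. It is
\emph{dominated} if its members are absolutely continuous with respect to a
single $R\in\cM$. We write $\Phi$ for the set of \emph{tests}, that is, of
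$\cF$-measurable functions $\Omega\to[0,1]$. These are functions, not
equivalence classes. The \emph{upper expectation} of a family $\cA$ is
\[
 \s_{\cA}(f):=\sup_{P\in\cA}\E^P[f].
\]
Fix a null family $\cP$, an alternative family $\cQ$ and $\alpha\in(0,1)$.
The testing problem is
\begin{equation}\label{primal}
 \uV:=\sup_{\varphi\in\Phi_\alpha}\beta(\varphi),\qquad
 \beta(\varphi):=\inf_{Q\in\cQ}\E^Q[\varphi],\qquad
 \Phi_\alpha:=\{\varphi\in\Phi:\s_{\cP}(\varphi)\le\alpha\}.
\end{equation}
A test in $\Phi_\alpha$ that attains the supremum is called \emph{optimal}.

We also fix a vector lattice $\HH$ of bounded functions that contains the
constants and generates $\cF$. We give $\cM$ the coarsest topology that makes
$P\mapsto\E^P[h]$ continuous for all $h\in\HH$. There are two main cases.
\begin{itemize}
\item $\HH$ consists of all bounded measurable functions. On the laws
dominated by $R$, this gives the weak topology of $L^1(R)$, as in \cite{RK}.
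\item $\Omega$ is Polish, $\cF$ is its Borel $\sigma$-algebra and
$\HH=C_b(\Omega)$. This gives weak convergence of measures. We make this
choice whenever $\Omega$ is said to be Polish.
\end{itemize}
By the monotone class theorem, $\cM$ is Hausdorff, the map $P\mapsto\E^P[f]$
is Borel for each $f\in\Phi$, and $\HH$ is dense in $L^1(\mu)$ for each
finite measure $\mu$.

Put $\Sigma:=\N^{\N}$, with the product topology. A \emph{parametrization}
assigns to each $\sigma\in\Sigma$ a compact family $F(\sigma)$, in such a way
that $\{\sigma:F(\sigma)\subseteq U\}$ is open for every open
$U\subseteq\cM$. We write $F(S):=\bigcup_{\sigma\in S}F(\sigma)$; this set is
compact if $S$ is. A family of the form $F(\Sigma)$ is called
\emph{K-analytic}. Compact and $\sigma$-compact families are K-analytic. If
$\Omega$ is Polish, so is every analytic family. This includes every Borel
family, and every model $\{P_\theta\}$ indexed measurably by a standard Borel
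space.

\section{Duality}\label{sec3}

A \emph{pair of priors} $(\pi,\lambda)$ consists of a Radon probability
measure $\pi$ on $\cQ$ and a finite nonnegative Radon measure $\lambda$ on
$\cP$. The mixtures
\[
 Q_\pi(A):=\int Q(A)\,\pi(\mathrm dQ),\qquad
 P_\lambda(A):=\int P(A)\,\lambda(\mathrm dP),\qquad A\in\cF,
\]
are countably additive. The dual problem is
\begin{equation}\label{dual}
 V^*:=\inf_{(\pi,\lambda)}\cD(\pi,\lambda),\qquad
 \cD(\pi,\lambda):=(Q_\pi-P_\lambda)^+(\Omega)+\alpha\lambda(\cP).
\end{equation}
Let $\nu=Q_\pi-P_\lambda$. For every $\varphi\in\Phi_\alpha$ we have
\begin{equation}\label{gap}
\begin{split}
 \cD(\pi,\lambda)-\beta(\varphi)
 ={}&\int(1-\varphi)\dd\nu^+ +\int\varphi\dd\nu^-\\
 &+\int\bigl(\alpha-\E^P[\varphi]\bigr)\lambda(\mathrm dP)
  +\int\bigl(\E^Q[\varphi]-\beta(\varphi)\bigr)\pi(\mathrm dQ).
\end{split}
\end{equation}
All four terms are nonnegative. This gives \emph{weak duality}:
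\begin{equation}\label{weak}
 \beta(\varphi)\le\E^{Q_\pi}[\varphi]\le\cD(\pi,\lambda),
 \qquad\text{and hence}\qquad \uV\le V^*.
\end{equation}
Let $q$ and $p$ be the densities of $Q_\pi$ and $P_\lambda$ with respect to
their sum. The four terms vanish exactly when
\begin{align}
 &\varphi=1\text{ on }\{q>p\},\quad\varphi=0\text{ on }\{q<p\},
   &&(Q_\pi+P_\lambda)\text{-a.e.},\label{cs1}\\
 &\E^P[\varphi]=\alpha&&\text{for $\lambda$-a.e. }P,\label{cs2}\\
 &\E^Q[\varphi]=\beta(\varphi)&&\text{for $\pi$-a.e. }Q.\label{cs3}
\end{align}
A pair that attains the infimum in \eqref{dual} is \emph{least favorable}.

We want to close the gap in \eqref{weak} and to produce an optimal test.
Without a reference measure, the second task remains even after a least
favorable pair has been found.

\begin{example}
Let $\Omega=[-1,1]$, $0<m<1$ and $\alpha\le(1-m)/2$. Let $\cP$ consist of the
laws with mean at least $m$, and $\cQ$ of the symmetric laws. The test
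$\varphi(x)=\alpha(1-x)/(1-m)$ has level $\alpha$ and power $\alpha/(1-m)$.
Let $\pi$ be the unit mass at $\frac12(\delta_{-1}+\delta_1)$, and let
$\lambda$ put mass $1/(1-m)$ at
$\frac{1-m}2\delta_{-1}+\frac{1+m}2\delta_1$. Then
$\cD(\pi,\lambda)=\alpha/(1-m)$, so the test is optimal and the pair is least
favorable. Both mixtures live on $\{-1,1\}$. Their likelihood ratio gives no
indication of how the test should be defined between these two points.
\end{example}

\section{Results}\label{sec4}

We call $(g_n)$ a \emph{forward sequence} of $(f_n)$ if
$g_n\in\co\{f_k:k\ge n\}$ for all $n$. Subsequences are forward sequences,
and the relation is transitive. If the $f_n$ are tests, Fatou's lemma gives
\begin{equation}\label{fatou}
 \E^Q\Bigl[\limsup_n g_n\Bigr]\ge\liminf_n\E^Q[f_n]
 \qquad\text{for every }Q\in\cM.
\end{equation}
Thus a pointwise upper limit loses no power against any alternative. The
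difficulty is to control its size.

\begin{definition}\label{def}
An increasing convex functional $\rho:\Phi\to\R$ is \emph{Koml\'os} if every
sequence $(f_n)$ in $\Phi$ has a forward sequence $(g_n)$ with
\begin{equation}\label{kom}
 \rho\Bigl(\limsup_n g_n\Bigr)\le\limsup_n\rho(f_n).
\end{equation}
A family is \emph{Koml\'os} if its upper expectation is. A family $\cA$ is
\emph{tame} if it has compact Koml\'os subfamilies $\cA_1,\cA_2,\dots$ such
that $\s_{\cA}=\sup_k\s_{\cA_k}$ on $\Phi$.
\end{definition}

\begin{assumption}\label{ass}
(i) One of the families $\cP,\cQ$ is tame.
(ii) The other is K-analytic or, more generally, has a K-analytic subfamily
with the same upper expectation.
\end{assumption}

\begin{theorem}[Generalized Neyman--Pearson lemma]\label{main}
Under Assumption~\ref{ass}\textup{(i)} there is an optimal test
$\widetilde\varphi\in\Phi_\alpha$. If Assumption~\ref{ass}\textup{(ii)} holds
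as well, then the following are true.
\begin{itemize}
\item[\textup{(a)}] Strong duality holds: $\beta(\widetilde\varphi)=\uV=V^*$.
\item[\textup{(b)}] Fix any minimizing sequence for \eqref{dual}. A test
$\varphi\in\Phi_\alpha$ is optimal if and only if the four terms in
\eqref{gap} tend to zero along this sequence.
\item[\textup{(c)}] If $\cP$ and $\cQ$ are compact, a least favorable pair
exists.
\item[\textup{(d)}] Whenever $(\pi,\lambda)$ is least favorable, a test
$\varphi\in\Phi_\alpha$ is optimal if and only if it satisfies
\eqref{cs1}--\eqref{cs3}. Moreover, $(\widetilde\varphi,Q_\pi)$ is a saddle
point:
\[
 \E^{Q_\pi}[\varphi]\le\E^{Q_\pi}[\widetilde\varphi]\le\E^Q[\widetilde\varphi]
 \qquad\text{for all }\varphi\in\Phi_\alpha,\ Q\in\cQ.
\]
\end{itemize}
\end{theorem}

The scope of this theorem comes from the next one. As in \cite{HS}, a
\emph{$2$-alternating capacity} on a Polish space is an increasing function
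$v$ on the Borel sets, with $v(\varnothing)=0$ and $v(\Omega)=1$, which is
continuous along increasing sequences of Borel sets and along decreasing
sequences of closed sets, and satisfies
$v(A\cup B)+v(A\cap B)\le v(A)+v(B)$.

\begin{theorem}[Tame families]\label{tame}
The following families are tame. In \textup{(b)} the space $\Omega$ is Polish.
In \textup{(c)--(e)} it is Polish and $\sigma$-compact, and $\cA_0$ denotes an
arbitrary dominated family.
\begin{itemize}
\item[\textup{(a)}] A dominated family, if it is compact or if $\cF$ is
countably generated.
\item[\textup{(b)}] The core $\{P\in\cM:P\le v\}$ of a $2$-alternating
capacity $v$.
\item[\textup{(c)}] The contamination neighborhood
$\{(1-\varepsilon)P_0+\varepsilon M:P_0\in\cA_0,\ M\in\cM\}$, where
$0\le\varepsilon\le1$.
\item[\textup{(d)}] The transport neighborhood of $\cA_0$, formed by the
second marginals of all laws $\gamma$ on $\Omega^2$ with first marginal in
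$\cA_0$ and $\int c\dd\gamma\le r$. Here $0<r<\infty$, and
$c:\Omega^2\to[0,\infty]$ is lower semicontinuous and vanishes on the
diagonal.
\item[\textup{(e)}] The moment class $\{P:\E^P|h|<\infty,\ \E^P[h]\in C\}$.
Here $h:\Omega\to\R^m$ is continuous, $C\subseteq\R^m$ is closed and convex,
and $0$ is an interior point of $\co h(\Omega)-C$.
\item[\textup{(f)}] A family in which a countable union of tame subfamilies
is dense in total variation.
\end{itemize}
\end{theorem}

On $\R^d$, the costs $1_{\{x\ne y\}}$, $|x-y|^p$ and $1_{\{|x-y|>r\}}$ in (d)
give total variation, Wasserstein and Prokhorov neighborhoods. The cost that
is $0$ when $x$ and $y$ differ in at most $k$ coordinates, and $\infty$
otherwise, describes a sample in which an adversary may replace $k$
observations.

The proofs rest on four lemmata. The first is the central one, and it
involves neither a measure nor a topology.

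\begin{lemma}\label{sub}
Let $\rho$ be a real-valued, increasing, convex functional on the bounded
measurable functions. Suppose that $\rho(f+a)=\rho(f)+a$ for $a\in\R$, that
$\rho(f_n)\uparrow\rho(f)$ whenever $f_n\uparrow f$ pointwise with $f$
bounded, and that $\rho$ is submodular:
\[
 \rho(f\vee g)+\rho(f\wedge g)\le\rho(f)+\rho(g).
\]
Then the restriction of $\rho$ to $\Phi$ is Koml\'os.
\end{lemma}

\begin{proof}
Given tests $f_n$, let $C_n:=\co\{f_k:k\ge n\}$. On $\Phi$ define
\[
 J_j(f):=\rho(f+f^2/j),\qquad J:=\sum_{j\ge1}2^{-j}J_j.
\]
The $J_j$ are uniformly bounded, and they are convex because $\rho$ is
increasing and convex. The numbers $m_n:=\inf_{C_n}J$ increase to a finite
limit $m$. Choose $g_n\in C_n$ with $J(g_n)\to m$, and put
\[
 \Delta_j(n,k):=\tfrac12J_j(g_n)+\tfrac12J_j(g_k)
   -J_j\bigl(\tfrac12(g_n+g_k)\bigr)\ge0.
\]
Since $\sum_j2^{-j}\Delta_j(n,k)\le\frac12J(g_n)+\frac12J(g_k)-m_{n\wedge k}$,
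we have $\Delta_j(n,k)\to0$ as $n,k\to\infty$, for each $j$. After passing to
a subsequence, $\rho(g_n)$ converges to some $\ell$. By convexity,
$\ell\le\limsup_n\rho(f_n)$.

\smallskip\noindent$\bullet$ We first show that
\begin{equation}\label{meet}
 \liminf_{n,k\to\infty}\rho(g_n\wedge g_k)\ge\ell.
\end{equation}
Fix $j,n,k$ and write
\[
 u=\tfrac12(g_n+g_k),\qquad d=\tfrac12|g_n-g_k|,\qquad w=u+u^2/j,\qquad
 \Delta=\Delta_j(n,k).
\]
The function $\chi(s):=\rho(w+sd^2)$ is convex on $\R$, and $\chi(0)=J_j(u)$.
The average of $g_n+g_n^2/j$ and $g_k+g_k^2/j$ is $w+d^2/j$. Hence
$\chi(1/j)-\chi(0)\le\Delta$, and a comparison of slopes gives
\[
 \chi(-j)\ge\chi(0)-j^2\Delta
 \ge\tfrac12\rho(g_n)+\tfrac12\rho(g_k)-(1+j^2)\Delta.
\]
In the last step we used $J_j\ge\rho$. Since $u\ge w-1/j$ and
$d\le jd^2+1/j$, we have $g_n\wedge g_k=u-d\ge w-jd^2-2/j$ pointwise.
Therefore $\rho(g_n\wedge g_k)\ge\chi(-j)-2/j$. Letting $n,k\to\infty$ and
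then $j\to\infty$ proves \eqref{meet}.

\smallskip\noindent$\bullet$ Submodularity now turns this lower bound on
minima into an upper bound on maxima. By \eqref{meet}, we may pass to a
further subsequence for which
\[
 \rho(g_{k+1})-\rho(g_k\wedge g_{k+1})\le2^{-k}\qquad\text{for all }k.
\]
For $k\ge n$ let $G_{n,k}:=g_n\vee\dots\vee g_k$. As $G_{n,k}\ge g_k$,
\[
 \rho(G_{n,k+1})\le\rho(G_{n,k})+\rho(g_{k+1})-\rho(G_{n,k}\wedge g_{k+1})
 \le\rho(G_{n,k})+2^{-k}.
\]
Summing over $k$ and using continuity from below, we obtain
\[
 \rho\Bigl(\limsup_kg_k\Bigr)\le\rho\Bigl(\sup_{k\ge n}g_k\Bigr)
 \le\rho(g_n)+2^{1-n}.
\]
The right-hand side tends to $\ell$, which proves \eqref{kom}.
\end{proof}

\begin{lemma}\label{stab}
\textup{(i)} If $\rho_1,\rho_2,\dots$ are Koml\'os, every sequence of tests
has one forward sequence that satisfies \eqref{kom} for all the $\rho_k$. In
particular, finite unions of Koml\'os families are Koml\'os, and so are tame
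families.

\textup{(ii)} Let $\rho:\Phi\to\R$ be increasing and convex. Suppose that for
each $\varepsilon>0$ there are finitely many Koml\'os functionals whose
minimum is within $\varepsilon$ of $\rho$, uniformly on $\Phi$. Then $\rho$
is Koml\'os.
\end{lemma}

\begin{proof}
(i) Put $g^0_n=f_n$. Let $(g^k_n)_n$ be a forward sequence of
$(g^{k-1}_n)_n$ supplied by the Koml\'os property of $\rho_k$, and set
$g_n=g^n_n$. For $n\ge k$ we have $g_n\in\co\{g^k_i:i\ge n\}$, so
$\limsup_ng_n\le\limsup_ng^k_n$ pointwise. By monotonicity and convexity,
\[
 \rho_k\Bigl(\limsup_ng_n\Bigr)\le\limsup_n\rho_k(g^{k-1}_n)
 \le\limsup_n\rho_k(f_n).
\]
The remaining assertions follow by taking the supremum over $k$.

(ii) Collect the countably many functionals $\rho_i$ that occur for
$\varepsilon=1,\frac12,\frac13,\dots$. Pass to a subsequence of $(f_n)$ along
which each $\rho_i(f_n)$ converges, and apply (i). If $I$ is the finite set
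of indices belonging to $\varepsilon$, then
\[
 \rho\Bigl(\limsup_ng_n\Bigr)\le\varepsilon+\min_{i\in I}\lim_n\rho_i(f_n)
 =\varepsilon+\lim_n\min_{i\in I}\rho_i(f_n)
 \le2\varepsilon+\limsup_n\rho(f_n).\qedhere
\]
\end{proof}

The next lemma is a standard minimax computation; compare \cite{RK} and the
weakly compact case in \cite{LRR}. It does not produce an optimal test.

\begin{lemma}\label{cpt}
Let $\cK\subseteq\cP$ and $\cL\subseteq\cQ$ be compact families. There is a
pair of priors, carried by $\cL$ and $\cK$, such that
\begin{equation}\label{cptdual}
 \cD(\pi,\lambda)=\sup\Bigl\{\inf_{Q\in\cL}\E^Q[\varphi]:
 \varphi\in\Phi\cap\HH,\ \s_{\cK}(\varphi)\le\alpha\Bigr\}.
\end{equation}
In particular, this supremum is at least $V^*$.
\end{lemma}

\begin{proof}
Let $X$ be the set of pairs of priors carried by $\cL$ and $\cK$ with
$\lambda(\cK)\le1/\alpha$. It is convex and weak-$*$ compact in
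$C(\cL)^*\times C(\cK)^*$. On $X\times(\Phi\cap\HH)$ consider
\[
 L(\pi,\lambda;\varphi):=\int\varphi\dd(Q_\pi-P_\lambda)+\alpha\lambda(\cK).
\]
This function is continuous and affine in $(\pi,\lambda)$, and affine in
$\varphi$. Fan's minimax theorem \cite{Fan}, which requires compactness on
one side only, gives $\min_X\sup_\varphi L=\sup_\varphi\min_XL$.

The lattice $\HH$ is dense in $L^1(Q_\pi+P_\lambda)$ and stable under
truncation, so $\sup_\varphi L=\cD(\pi,\lambda)$. On the other hand, with
$b=\inf_{Q\in\cL}\E^Q[\varphi]$ and $s=\s_{\cK}(\varphi)$, we have
$\min_XL=b-(s-\alpha)^+/\alpha$. If $s>\alpha$, the test $(\alpha/s)\varphi$
is admissible in \eqref{cptdual}, and its smallest power over $\cL$ is
$b\alpha/s\ge b-(s-\alpha)/\alpha$. Hence $\sup_\varphi\min_XL$ equals the
right-hand side of \eqref{cptdual}.
\end{proof}

To treat the two hypotheses symmetrically, let
\begin{equation}\label{sym}
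 (\cA,\cB,a,b)\quad\text{stand for}\quad(\cP,\cQ,\alpha,1-V^*)
 \quad\text{or}\quad(\cQ,\cP,1-V^*,\alpha).
\end{equation}
For subfamilies $\cA'\subseteq\cA$ and $\cB'\subseteq\cB$ put
\[
 e(f;\cA',\cB'):=\max\bigl\{\s_{\cA'}(f)-a,\ \s_{\cB'}(1-f)-b\bigr\}.
\]
Write $\varphi=f$ in the first case of \eqref{sym} and $\varphi=1-f$ in the
second. In both cases, $e(f;\cA,\cB)\le0$ says that $\varphi$ has level
$\alpha$ and $\beta(\varphi)\ge V^*$. By Lemma~\ref{cpt},
\begin{equation}\label{local}
 \inf_{f\in\Phi\cap\HH}e(f;\cK,\cL)\le0
 \qquad\text{for all compact families }\cK\subseteq\cA,\ \cL\subseteq\cB.
\end{equation}
We pass from compact to K-analytic families by Choquet's capacitability
argument. With Section~\ref{sec5} in mind, we allow tests that are only
universally measurable, that is, measurable for the completion of every
$P\in\cM$.

\begin{lemma}\label{cap}
Let $F,G$ be parametrizations with $F(\Sigma)\subseteq\cA$ and
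$G(\Sigma)\subseteq\cB$. Let $\Psi\supseteq\Phi$ be a class of universally
measurable functions $\Omega\to[0,1]$, and set
\[
 \kappa(S):=\inf_{f\in\Psi}e\bigl(f;F(S),G(S)\bigr),
 \qquad\varnothing\ne S\subseteq\Sigma.
\]
If $\kappa(S_n)\uparrow\kappa(S)$ whenever $S_n\uparrow S$, then
$\kappa(\Sigma)\le0$.
\end{lemma}

\begin{proof}
Suppose that $\kappa(\Sigma)>\eta>0$. By the hypothesis, we can choose
integers $n_1,n_2,\dots$ one after another so that the sets
$T_k:=\{\sigma:\sigma_i\le n_i\text{ for }i\le k\}$ all satisfy
$\kappa(T_k)>\eta$. Their intersection $T$ is compact, and so are $F(T)$ and
$G(T)$. By \eqref{local}, some $f\in\Phi\cap\HH$ has $e(f;F(T),G(T))<\eta$.
Since $f\in\HH$, the set
\[
 O:=\bigl\{\sigma:\ \E^P[f]<a+\eta\text{ for all }P\in F(\sigma),\ \
 \E^Q[1-f]<b+\eta\text{ for all }Q\in G(\sigma)\bigr\}
\]
is open, and it contains $T$. It must then contain some $T_k$. Otherwise a
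diagonal argument would extract, from points $\sigma^k\in T_k\setminus O$, a
subsequence converging to a point of $T\setminus O$. But $T_k\subseteq O$
implies $\kappa(T_k)\le\eta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose the case of \eqref{sym} in which $\cA$ is tame. By
Lemma~\ref{stab}(i), $\cA$ is Koml\'os. Given any tests $\varphi_n$, apply
\eqref{kom} and \eqref{fatou} to $f_n=\varphi_n$ or to $f_n=1-\varphi_n$,
according to the case. We obtain a test $\varphi$ with
\begin{equation}\label{limit}
 \s_{\cP}(\varphi)\le\limsup_n\s_{\cP}(\varphi_n),\qquad
 \beta(\varphi)\ge\liminf_n\beta(\varphi_n).
\end{equation}
If $(\varphi_n)$ is a maximizing sequence for \eqref{primal}, then $\varphi$
is optimal.

\smallskip\noindent$\bullet$ We now prove (a). Let $\cA_k$ be as in
Definition~\ref{def}. By Lemma~\ref{stab}(i), we may assume that these
families increase. Let $G$ be a parametrization with $G(\Sigma)\subseteq\cB$
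and $\s_{G(\Sigma)}=\s_{\cB}$. Fix $k$, and consider Lemma~\ref{cap} with
$\Psi=\Phi$ and the constant parametrization $F\equiv\cA_k$.

To verify its hypothesis, let $S_n\uparrow S$ and $\ell=\lim_n\kappa(S_n)$.
Clearly $\ell\le\kappa(S)$. Choose tests $f_n$ with
$e(f_n;\cA_k,G(S_n))\le\ell+1/n$. Let $(g_n)$ be a forward sequence that
satisfies \eqref{kom} for $\s_{\cA_k}$, and put $f=\limsup_ng_n$. Then
$\s_{\cA_k}(f)\le a+\ell$. Each $Q\in G(S)$ lies in $G(S_n)$ for all large
$n$, so \eqref{fatou} gives $\E^Q[1-f]\le b+\ell$. Thus $\kappa(S)\le\ell$.

Lemma~\ref{cap} therefore yields, for each $k$, a test $h_k$ with
$e(h_k;\cA_k,\cB)\le1/k$. Apply Lemma~\ref{stab}(i) to the sequence $(h_k)$
and to all the functionals $\s_{\cA_j}$. Let $h$ be the upper limit of the
resulting forward sequence. Since the $\cA_j$ increase, $\s_{\cA_j}(h)\le a$
for every $j$, and so $\s_{\cA}(h)\le a$. By \eqref{fatou},
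$\s_{\cB}(1-h)\le b$. Hence $e(h;\cA,\cB)\le0$, which gives $\uV\ge V^*$.
With \eqref{weak}, this proves (a).

\smallskip\noindent$\bullet$ Part (b) and the equivalence in (d) follow from
(a) and \eqref{gap}. For a least favorable pair, \eqref{weak} gives
$\E^{Q_\pi}[\varphi]\le V^*=\E^{Q_\pi}[\widetilde\varphi]
=\beta(\widetilde\varphi)$, which is the saddle point property. Finally, if
$\cP$ and $\cQ$ are compact, Lemma~\ref{cpt} with $\cK=\cP$ and $\cL=\cQ$
gives a pair with $\cD(\pi,\lambda)\le\uV\le V^*$. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tame}]
Part (f) holds because a subfamily that is dense in total variation has the
same upper expectation as the whole family.

\smallskip\noindent(a) Let $\cA$ be dominated by $R$. By weak compactness in
$L^2(R)$ and Mazur's lemma, any sequence of tests $f_n$ has a forward sequence
$(g_n)$ that converges $R$-a.e. For $P\in\cA$, dominated convergence gives
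\[
 \E^P\Bigl[\limsup_ng_n\Bigr]=\lim_n\E^P[g_n]\le\limsup_n\s_{\cA}(f_n).
\]
So $\cA$ is Koml\'os, and it is tame if it is compact. In particular,
singletons are tame. If $\cF$ is countably generated, then $L^1(R)$ is
separable and (f) applies.

\smallskip\noindent(b) Let $\cA$ be the core. For bounded Borel $f$, let
\[
 \rho(f):=\int_0^\infty v(f>t)\dd t+\int_{-\infty}^0\bigl(v(f>t)-1\bigr)\dd t.
\]
We use two facts from \cite[Section~2]{HS}. The core is compact, and for each
bounded upper semicontinuous $f$ there is $P\in\cA$ with $P(f>t)=v(f>t)$ for
all $t$. Thus $\s_{\cA}\le\rho$, with equality at such $f$.

Next let $f=\sum_{i=1}^Na_i1_{A_i}$, with $a_i>0$ and Borel sets
$A_1\supseteq\dots\supseteq A_N$. By Choquet's theorem
\cite[Theorem~III.28]{DM}, $v(A_i)$ is the supremum of $v(B_i)$ over closed
$B_i\subseteq A_i$. Replacing $B_i$ by $\bigcup_{j\ge i}B_j$, we may take
these sets nested. Then $\sum_ia_i1_{B_i}$ is an upper semicontinuous
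minorant of $f$, so $\s_{\cA}(f)\ge\sum_ia_iv(B_i)$. It follows that
$\s_{\cA}(f)=\rho(f)$. By translation and uniform approximation, this holds
for all bounded Borel $f$.

In particular, $\rho$ is convex. It inherits submodularity and continuity
from below from $v$, by integration over $t$. So Lemma~\ref{sub} applies.

\smallskip
For the remaining parts, take nonempty compact sets $K_k\uparrow\Omega$ and a
sequence $(P_j)_{j\ge1}$ in $\cA_0$ that is dense in total variation.

\smallskip\noindent(c) The subfamily
$\{(1-\varepsilon)P_j+\varepsilon M:M(K_k)=1\}$ is compact. Its upper
expectation is $(1-\varepsilon)\E^{P_j}[f]+\varepsilon\sup_{K_k}f$, which
satisfies the hypotheses of Lemma~\ref{sub}. The union of these subfamilies
is dense in total variation, so (f) applies.

\smallskip\noindent(d) Let $c_k$ equal $c$ on the closed set
$\{(x,y):y\in K_k\text{ or }y=x\}$, and $\infty$ elsewhere. This function is
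lower semicontinuous. Let $\Gamma_{jk}$ be the convex set of laws $\gamma$
with first marginal $P_j$ and $\int c_k\dd\gamma<\infty$. Those with
$\int c_k\dd\gamma\le r$ form a closed set. This set is tight, because
$\gamma(L\times L)\ge P_j(L)$ for compact $L\supseteq K_k$. Its second
marginals therefore form a compact subfamily $\cA_{jk}$ of the neighborhood.

The union of the $\cA_{jk}$ is dense in total variation. Indeed, let $\gamma$
have first marginal $P_0\in\cA_0$ and cost at most $r$. Put
$\theta_j=\mathrm d(P_j\wedge P_0)/\mathrm dP_0$. The measure
$\theta_j(x)1_{K_k}(y)\,\gamma(\mathrm dx,\mathrm dy)$ has first marginal at
most $P_j$. Add the missing mass on the diagonal. The resulting law lies in
$\Gamma_{jk}$ and has $c_k$-cost at most $r$. It is close to $\gamma$ in
total variation when $P_j$ is close to $P_0$ and $k$ is large.

It remains to show that $\s:=\s_{\cA_{jk}}$ is Koml\'os. For $t\ge0$ define
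\[
 \rho_t(f):=tr+\sup_{\gamma\in\Gamma_{jk}}
 \Bigl(\int f(y)\dd\gamma-t\int c_k\dd\gamma\Bigr)\ \ge\ \s(f).
\]
For fixed $f\in\Phi$, the function
\[
 W(u):=\sup\Bigl\{\int f(y)\dd\gamma:\gamma\in\Gamma_{jk},\
 \int c_k\dd\gamma\le u\Bigr\},\qquad u\ge0,
\]
is concave and nondecreasing, with values in $[0,1]$. So it has a
supergradient $t\in[0,1/r]$ at $r$, and for this $t$ we have
$\rho_t(f)=W(r)=\s(f)$. Since $\rho_{t'}\le\rho_t+(t'-t)r$ for $t'\ge t$,
\[
 0\le\min_{1\le i\le N}\rho_{i/(Nr)}-\s\le1/N\qquad\text{on }\Phi.
\]
By Lemma~\ref{stab}(ii), it suffices to show that $\rho_t$ is Koml\'os for
each $t>0$.

For bounded Borel $f$ put $f^t(x):=\sup_y\{f(y)-tc_k(x,y)\}$, so that
$f\le f^t\le\sup f$. A bounded supremum over $y$ of a Borel function of
$(x,y)$ is universally measurable, and has a universally measurable
$\varepsilon$-maximizer $y(x)$ for each $\varepsilon>0$
\cite[Propositions~7.47 and~7.50]{BS}. The cost $c_k(x,y(x))$ is then
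bounded, so the law of $(x,y(x))$ under $P_j$ belongs to $\Gamma_{jk}$. Hence
\[
 \rho_t(f)=tr+\E^{P_j}[f^t].
\]
We have $(f\vee g)^t=f^t\vee g^t$ and $(f\wedge g)^t\le f^t\wedge g^t$, so
$\rho_t$ is submodular. Also $f_n\uparrow f$ implies $f_n^t\uparrow f^t$. The
other hypotheses of Lemma~\ref{sub} are immediate.

\smallskip\noindent(e) Let $\cA$ be the moment class, and let
$\cA_k:=\{P\in\cA:P(K_k)=1\}$, a compact set. For $P\in\cA$ and $f\in\Phi$,
the vector $\E^P[(f,h)]$ lies in the convex hull of the range of $(f,h)$. It
is thus also the expectation of $(f,h)$ under a finitely supported law. Hence
$\s_{\cA}=\sup_k\s_{\cA_k}$, where we discard any empty $\cA_k$.

For all large $k$, the convex set $\co h(K_k)-C$ contains the vertices of a
small cube centered at $0$, and so a closed ball of some radius $\delta>0$
about $0$. Fix such a $k$. For $t\in\R^m$ with
$\tau(t):=\sup_{z\in C}t\cdot z<\infty$, the functional
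\[
 \rho_t(f):=\tau(t)+\sup_{K_k}(f-t\cdot h)
\]
majorizes $\s_{\cA_k}$, and it is Koml\'os by Lemma~\ref{sub}. Given
$f\in\Phi$, the concave function
\[
 W(u):=\sup\{\E^P[f]:P(K_k)=1,\ \E^P[h]-u\in C\}
\]
is at most $1$ everywhere and nonnegative on the ball. So it has a
supergradient $t$ at $0$, with $|t|\le1/\delta$. Taking $P=\delta_y$ and
$u=h(y)-z$ gives
\[
 f(y)\le W(0)+t\cdot(h(y)-z)\qquad\text{for }y\in K_k,\ z\in C.
\]
Hence $\tau(t)<\infty$ and $\rho_t(f)=W(0)=\s_{\cA_k}(f)$. As $h$ is bounded
on $K_k$, this identity also shows that the pairs $(t,\tau(t))$ arising from
all $f\in\Phi$ form a bounded set. Finite nets of this set provide the
approximations required in Lemma~\ref{stab}(ii). Thus $\cA_k$ is Koml\'os.
\end{proof}

The theorem also gives the Kraft--Le~Cam formula \cite{Kr} for the sum of the
two errors, with the minimum attained and with ordinary mixtures.

\begin{corollary}\label{kraft}
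Under Assumption~\ref{ass}, let $d$ be the infimum of the total variation
distances $(Q_\pi-P_\lambda)^+(\Omega)$ over pairs of priors with
$\lambda(\cP)=1$. Then
\[
 \min_{\varphi\in\Phi}\bigl(\s_{\cP}(\varphi)+\s_{\cQ}(1-\varphi)\bigr)=1-d.
\]
\end{corollary}

\begin{proof}
Every test satisfies $\beta(\varphi)-\s_{\cP}(\varphi)\le d$, and we need one
with equality. If $d=0$, a constant test will do, so let $d>0$. For $z\ge0$,
let $w(z)$ be the infimum of $(Q_\pi-P_\lambda)^+(\Omega)$ subject to
$\lambda(\cP)=z$. This function is convex and nonincreasing, with $w(0)=1$
and $w(1)=d$. If $-t$ is a subgradient at $1$, then $w(z)+tz\ge d+t$ for all
$z$. Hence $0\le t\le1-d$, and $V^*\ge d+t$ at every level $\alpha\in(t,1)$.
Take optimal tests at levels $\alpha_n\downarrow t$, and apply
Theorem~\ref{main}(a) and \eqref{limit}.
\end{proof}

\section{Extensions and ramifications}\label{sec5}

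Tameness cannot be replaced by compactness and convexity. The null hypothesis
of symmetry already shows this.

Let $\Omega=[-1,1]^{\N}$, with coordinates $x_n$, and let $\alpha=1/2$. Write
$\bar\mu:=(\int x_n\dd\mu)_n$ for the barycenter of a law $\mu$. Let $\cS$ be
the family of laws invariant under $x\mapsto-x$, and put
\[
 \cQ_0:=\bigl\{Q:\E^Q[x_n]\ge\tfrac12-\tfrac1n\text{ for all }n\bigr\},\qquad
 \cQ_1:=\bigl\{Q:\E^Q[x_n]\to1\bigr\}.
\]
All three families are convex. The first two are compact, and $\cQ_1$ is
Borel.

\begin{theorem}\label{neg}
\textup{(a)} For $\cS$ against $\cQ_0$ we have $\uV=V^*=3/4$, and a least
favorable pair exists. However, no Borel test is optimal, and no Borel test
minimizes the sum of the two errors.

\textup{(b)} For $\cS$ against $\cQ_1$ we have $\uV=1/2$ and $V^*=1$.
\end{theorem}

One may try to repair this by admitting universally measurable tests. A
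\emph{medial limit} is a linear functional $m$ on $\ell^\infty$ with
$\liminf_nx_n\le m(x)\le\limsup_nx_n$, whose restriction to $[-1,1]^{\N}$ is
universally measurable and satisfies $\int m\dd\mu=m(\bar\mu)$ for every law
$\mu$. Mokobodzki proved that medial limits exist under the continuum
hypothesis; see Meyer \cite{Me}. Larson \cite{La} proved that their
nonexistence is consistent with ZFC.

\begin{theorem}\label{ind}
Admit all universally measurable tests in \eqref{primal}. The following
statements are then equivalent.
\begin{itemize}
\item[\textup{(a)}] A medial limit exists.
\item[\textup{(b)}] For any two analytic families on a Polish space and any
level in $(0,1)$, an optimal test exists and its power $\beta$ equals $V^*$.
\item[\textup{(c)}] For any two compact convex families on a Polish space and
any level in $(0,1)$, an optimal test exists.
\item[\textup{(d)}] An optimal test of level $1/2$ exists for $\cS$ against
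$\cQ_0$.
\end{itemize}
If ZFC is consistent, each of these statements is therefore independent of it.
\end{theorem}

For a test $\varphi$ on $[-1,1]^{\N}$, write $\psi=2\varphi-1$. The test has
level $1/2$ for $\cS$ if and only if
\begin{equation}\label{odd}
 \psi(x)+\psi(-x)\le0\qquad\text{for all }x.
\end{equation}
In particular, the tests $\varphi_n:=(1+x_n)/2$ have level $1/2$. Their power
over $\cQ_0$ is at least $\frac34-\frac1{2n}$. We write $\mathbf0$ and
$\mathbf1$ for the constant sequences, and note that
$Q_*:=\frac12(\delta_{\mathbf0}+\delta_{\mathbf1})$ belongs to $\cQ_0$.

\begin{lemma}\label{med}
If a universally measurable test has level $1/2$ for $\cS$ and power at least
$3/4$ over $\cQ_0$, then $\psi$ is the restriction of a medial limit.
\end{lemma}

\begin{proof}
We have $\E^Q[\psi]\ge1/2$ on $\cQ_0$, while $\psi(\mathbf0)\le0$ and
$\psi(\mathbf1)\le1$. Taking $Q=Q_*$ shows that $\psi(\mathbf0)=0$ and
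$\psi(\mathbf1)=1$. Let $\mu$ be a law with $\bar\mu_n\ge0$ for all $n>N$,
where $N\ge2$. Under
\[
 Q=\tfrac12\delta_{\mathbf1}+\tfrac1N\mu
   +\bigl(\tfrac12-\tfrac1N\bigr)\delta_{\mathbf0},
\]
the mean of $x_n$ is $\frac12+\bar\mu_n/N\ge\frac12-\frac1n$ for every $n$.
Hence $Q\in\cQ_0$, and we conclude that
\begin{equation}\label{pos}
 \int\psi\dd\mu\ge0\qquad\text{whenever }\bar\mu_n\ge0\text{ for all large }n.
\end{equation}
The choice $\mu=\frac12(\delta_x+\delta_{-x})$, with \eqref{odd}, shows that
$\psi$ is odd. For any law $\nu$, apply \eqref{pos} to
$\frac12(\nu+\delta_{-\bar\nu})$ and to its reflection. This gives
$\int\psi\dd\nu=\psi(\bar\nu)$. In particular $\psi$ is affine, so it extends
to a linear functional on $\ell^\infty$. By \eqref{pos} with $\mu=\delta_x$,
this functional is nonnegative on eventually nonnegative sequences. Since
$\psi(\mathbf1)=1$, it lies between $\liminf$ and $\limsup$.
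\end{proof}

\begin{proof}[Proof of Theorem~\ref{neg}]
(b) For any pair of priors, \eqref{weak} and dominated convergence give
$\cD(\pi,\lambda)\ge\E^{Q_\pi}[\varphi_n]\to1$. Since $\cD(\pi,0)=1$, we have
$V^*=1$.

To find $\uV$, we adapt the category argument of Blackwell \cite{Bl}. Let
$\psi$ be Borel and satisfy \eqref{odd}, and let
$T:=\{x\in\{-1,1\}^{\N}:\psi(x)\le0\}$. The sets $T$ and $-T$ cover
$\{-1,1\}^{\N}$, so $T$ is not meager. As $T$ has the Baire property, it
contains $\bigcap_kU_k$, where the $U_k$ are decreasing dense open subsets of
a cylinder $Z$ that fixes the first $n_0$ coordinates.

Split the remaining coordinates into consecutive finite nonempty blocks
$I_k$, and choose words $w_k\in\{-1,1\}^{I_k}$, so that every $x\in Z$ that
agrees with $w_k$ on $I_k$ lies in $U_k$. This can be done recursively. There
are finitely many possible values of the coordinates before $I_k$, and we
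extend $w_k$ for each of them in turn, using that $U_k$ is open and dense.

Let $Q$ be the law on $Z$ under which the blocks are independent, and block
$k$ is set to $w_k$ with probability $1/k$ and to $(1,\dots,1)$ otherwise.
Then $\E^Q[x_n]\ge1-2/k$ for $n\in I_k$, so $Q\in\cQ_1$. By the second
Borel--Cantelli lemma, $Q(T)=1$, and so $\E^Q[\psi]\le0$. Thus $\uV\le1/2$,
and the constant test gives equality.

(a) Let $\pi$ be the unit mass at $Q_*$, and let $\lambda$ put mass $1/2$ at
$\delta_{\mathbf0}\in\cS$. Then $\cD(\pi,\lambda)=3/4$. With the tests
$\varphi_n$, this shows that $\uV=V^*=3/4$. If an optimal Borel test existed,
Lemma~\ref{med} would give $\E^Q[\psi]=\psi(\bar Q)=1$ for all $Q\in\cQ_1$.
This contradicts (b).

Finally, the sum of the errors of $\varphi_n$ is at most
$\frac34+\frac1{2n}$. Suppose that a Borel test $\varphi$ has error sum at
most $3/4$, and put $s=\s_{\cS}(\varphi)$. Then
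$\E^{Q_*}[\varphi]\ge s+\frac14$ and $\varphi(\mathbf0)\le s$, so
$\varphi(\mathbf1)\ge s+\frac12$. But $\varphi(\mathbf1)\le\min\{2s,1\}$,
which forces $s=1/2$. So $\varphi$ would be optimal at level $1/2$, and we
have just excluded this.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ind}]
Clearly (b) implies (c), and (c) implies (d). In view of the tests
$\varphi_n$, an optimal test in (d) has power at least $3/4$. So (d) implies
(a), by Lemma~\ref{med}.

Assume (a). If the $f_n$ are universally measurable tests, then so is
$f(\omega):=m((f_n(\omega))_n)$, because universally measurable maps are
closed under composition. Applying the barycenter formula to the law of
$(f_n)_n$ gives $\E^P[f]=m((\E^P[f_n])_n)$. Therefore
\begin{equation}\label{two}
 \liminf_n\E^P[f_n]\le\E^P[f]\le\limsup_n\E^P[f_n]\qquad\text{for all }P\in\cM.
\end{equation}
Use Lemma~\ref{cap} in the first case of \eqref{sym}, with parametrizations
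$F$ of $\cP$ and $G$ of $\cQ$, and with $\Psi$ the class of all universally
measurable tests. If $S_n\uparrow S$, choose $f_n$ within $1/n$ of the
infimum that defines $\kappa(S_n)$. Then \eqref{two} gives
$\kappa(S)\le\lim_n\kappa(S_n)$. The lemma yields $\kappa(\Sigma)\le0$, and
one more use of \eqref{two} gives $f\in\Psi$ with $e(f;\cP,\cQ)\le0$. This
test has level $\alpha$ and power at least $V^*$.

It remains to note that \eqref{weak} holds for universally measurable tests.
Indeed, such a test lies between two Borel tests that agree
$(Q_\pi+P_\lambda)$-a.e., so \eqref{gap} is still valid. This proves (b).
\end{proof}

\begin{remark}\label{dom}
The conclusions of Theorem~\ref{main} hold on any measurable space if one
family is dominated and the other satisfies Assumption~\ref{ass}(ii). Choose
\eqref{sym} so that $\cA$ is dominated by $R$. Let $T$ be the set of classes
in $L^2(R)$ that have a representative $f\in\Phi$ with $\s_{\cB}(1-f)\le b$.
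It is convex and bounded. It is also closed, by \eqref{fatou} along an
a.e.\ convergent subsequence. So $T$ is weakly compact. Finite subfamilies of
$\cA$ are tame, so the proof of Theorem~\ref{main}(a) shows that the weakly
closed sets $\{f\in T:\E^P[f]\le a\}$, $P\in\cA$, have the finite
intersection property. A point of their intersection has a representative
with $e(f;\cA,\cB)\le0$. The rest follows as before.
\end{remark}

\begin{remark}
Assumption~\ref{ass} alone does not give a least favorable pair. For
instance, let $\Omega=\{0,1\}$, $\cP=\{\delta_0\}$ and
$\cQ=\{Q:Q(\{1\})>1/2\}$. Then $V^*=(1+\alpha)/2$, while \eqref{weak} shows
that $\cD(\pi,\lambda)>V^*$ for every pair. In such cases optimal tests are
characterized by Theorem~\ref{main}(b).

Note also that tameness concerns the laws of the entire sample. We do not
claim that it passes from a nondominated family to its i.i.d.\ powers, or
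that it is necessary for a particular pair of hypotheses.
\end{remark}

\section{Comparisons and conclusion}\label{sec6}

Theorem~4.2 of Rudloff and Karatzas \cite{RK} is a special case of
Theorem~\ref{main}. Let $\HH$ consist of all bounded measurable functions.
Their assumptions then say that $\cP$ and $\cQ$ are dominated and compact,
and that $\cQ$ is convex. So Assumption~\ref{ass} holds, by
Theorem~\ref{tame}(a). The compact convex family $\cQ$ contains $Q_\pi$, by
the Hahn--Banach theorem. Under the joint measurability assumed in \cite{RK},
the density of $P_\lambda$ is the $\lambda$-integral of the null densities.
Parts (a), (c) and (d) of Theorem~\ref{main} then give all their conclusions.
These conclusions now also cover, for example, a Wasserstein ball on $\R^d$
tested against any convex family that is compact for weak convergence.

Cvitani\'c and Karatzas \cite{CK} avoid weak compactness by enlarging the
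null family. Gushchin \cite{Gu} weakens the assumptions further by modifying
the dual problem, and Sun and Ji \cite{SJ} treat convex expectations. These
works keep a reference measure for both hypotheses. Their dual variables need
not be mixtures, so their dual problems may have solutions when \eqref{dual}
has none.

Huber and Strassen \cite{HS} need a $2$-alternating capacity on each side. In
return they obtain one pair of laws that is least favorable at all levels,
which we do not assert. For the problem at a given level,
Theorems~\ref{main} and~\ref{tame}(b) show that a capacity on one side is
enough.

The general identity of Larsson, Ramdas and Ruf \cite{LRR} needs no
assumptions, but it uses closures in the space of finitely additive measures
and leaves open whether the risk is attained. Under Assumption~\ref{ass},
Corollary~\ref{kraft} replaces these closures by ordinary mixtures and gives
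attainment. Theorem~\ref{neg} shows that neither attainment nor duality with
ordinary priors holds in general. Attainment fails even under the assumptions
of their theorem for weakly compact convex families. Klein and K\"ostenberger
\cite{KK} extend Kraft's theorem to nondominated models that satisfy a
localizability condition, by enlarging the $\sigma$-algebra. The tests in
Theorem~\ref{main} are measurable for the original one.

Several of our tools have known sources. Choosing forward convex combinations
that nearly optimize a convex criterion is the device of Delbaen and
Schachermayer \cite[Lemma~A1.1]{DS}. Lemma~\ref{sub} uses it to obtain
\eqref{meet} where no convergence in measure is available. The estimate of
successive maxima that follows is classical for strongly subadditive
capacities. The use of Fatou's lemma on one side and convex combinations on
the other appears, for a simple alternative, in the construction of the
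numeraire e-variable \cite{LRRnum}. The formula for $\rho_t$ in the proof of
Theorem~\ref{tame}(d) is the usual duality for transport balls; see Blanchet
and Murthy \cite{BM}.

The implication (a)$\Rightarrow$(b) in Theorem~\ref{ind} should be regarded
as a quantitative form of Mokobodzki's separation theorem for orthogonal
measure-convex sets, reported by Talagrand \cite{Ta}. The idea of combining
limits of tests with capacitability comes from that line of work. Medial
limits also replace Koml\'os-type arguments in Nutz \cite{Nu}. Failures of
Borel separation are known from \cite{Bl,Ta}, and Theorem~\ref{neg}(b) is a
variant of them.

To our knowledge, the new points are the Koml\'os property of submodular
functionals, the one-sided Neyman--Pearson lemma that it yields within ZFC,
and Lemma~\ref{med} with its consequences. When one hypothesis is tame, an
optimal measurable test exists whatever the other hypothesis is. When both
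are merely compact and convex, the usual axioms do not guarantee even a
universally measurable one.

\end{document}
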